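\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\EE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Tb}{\overline T}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\length}{\operatorname{length}}

\title{Three-Fold Product Expansion of Algebraic-Geometry Codes\\ from a Rank Inequality}
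\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code of length $N$ has \emph{three-fold product expansion} if an $N\times N\times N$ array of weight $w$ that is a sum of codewords written on coordinate lines is already a sum of $O(w/N)$ such codewords. Ding and Hsieh proved this for the one-point codes of pole order $\lfloor N/5\rfloor$ on the Garcia--Stichtenoth tower over $\F_{729}$.

We give a much shorter proof. All interpolation statements come from one fact of linear algebra: two subspaces that are orthogonal under a perfect pairing have dimensions adding up to at most that of the whole space. The argument needs no two-code robustness theorem, no duality or genus estimates on singular curves, and no vanishing theorem on a threefold. It applies to every evaluation code of degree $M$ and genus $g$ with $3M+10g\le(1-\epsilon)N$ over a fixed field. The sharp filling theorem of Ding and Hsieh follows by counting.
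\end{abstract}

\section{Introduction}\label{sec:intro}

Good quantum LDPC codes and quantum locally testable codes are built from an expanding complex together with a few classical local codes. What the analysis demands of the local codes is \emph{product expansion}~\cite{PK22,KP22,DLV24}: if codewords written along the lines of a grid cancel down to a light array, then that array must also be a sum of few such codewords. In some constructions the component codes grow with the block length~\cite{GG25}. There one would like explicit product-expanding codes over a field that does not grow.

\subsection{What is known, and where the difficulty lies}

In two directions the property holds for Reed--Solomon codes of rate below $\frac12$, by Polishchuk and Spielman~\cite{PS94}, and for algebraic-geometry codes of constant rate, by Garg and Sengupta~\cite{GSe25}. Three directions behave differently: Kalachev~\cite{Kal23} found Reed--Solomon codes of rate $\frac13$ for which expansion fails. Over growing fields, any number of directions can be handled by random codes~\cite{KP25}, or by Reed--Solomon codes on norm-one sets of unequal sizes~\cite{GJ26,CHLT26}.

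Ding and Hsieh~\cite{DH26} obtained the first explicit three-fold result over a fixed field for codes whose duals have linear distance. Theirs is the only proof we know of, and it has three substantial parts.
\begin{enumerate}[itemsep=1pt,topsep=3pt]
\item The theorem of Garg and Sengupta is carried over to punctured codes and combined with a transfer inequality.
\item An exact generation theorem is proved on a union of cylinders. It uses the Hilbert--Burch theorem, a three-step filtration, an interpolation criterion on nonreduced Gorenstein curves, and genus bounds for all their subcurves.
\item The support of a light word is localised. This uses the same criterion on a complete-intersection curve, a vanishing theorem on the threefold, estimates with nef divisors, and a specialisation argument over function fields of Picard varieties.
\end{enumerate}
Here the first part is replaced by a five-line lemma. The second and third become two applications of one rank inequality, Proposition~\ref{prop:three}.

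\subsection{The main results}\label{subsec:main}

Let $C\subseteq k^E$ be a linear code of length $N=|E|$. A \emph{coded line} is an array on $E^3$ that carries a nonzero codeword of $C$ on one coordinate line and vanishes elsewhere. Let $V_j$ be the span of the coded lines in direction $j$, and put $S_3(C)=V_1+V_2+V_3$. For $x\in S_3(C)$, let $L(x)$ be the least number of coded lines with sum $x$. The triple $(C,C,C)$ is \emph{$\rho$-product-expanding} if $\rho NL(x)\le\wt(x)$ for all $x\in S_3(C)$.

Let $X_i$ be the $i$-th curve of the tower over $\F_{729}$ given by $z_{i+1}^{27}+z_{i+1}=x_i^{28}$ and $x_{i+1}=z_{i+1}/x_i$. We use the following facts from~\cite{GS95}. The function $x_1$ has a single pole $P_\infty$ on $X_i$, which is rational. The set $E_i$ of points above $x_1\in\F_{729}^\times$ consists of $N_i=728\cdot27^{i-1}$ rational points. The genus satisfies $g_i<N_i/26$ and $g_i/N_i\to1/26$. Let $C_i=C_L(E_i,\lfloor N_i/5\rfloor P_\infty)$ be the one-point evaluation code.

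\begin{mainthm}[uniform three-fold expansion]\label{thm:A}
For every $i\ge1$ and every $x\in S_3(C_i)$,
\[
N_i\,L(x)\le3\cdot10^{11}\,\wt(x).
\]
\end{mainthm}

\begin{maincor}[a fixed-field family]\label{cor:B}
The codes $C_i^\perp$ have relative distance above $\frac8{65}$ and rate tending to $\frac{109}{130}$, and three copies of their duals are product-expanding uniformly in $i$.
\end{maincor}

The \emph{pair filling mass} $P(x)$ is the minimum of $\wt(y_{12})+\wt(y_{13})+\wt(y_{23})$ over all ways of writing $x=y_{12}+y_{13}+y_{23}$ with $y_{jl}\in V_j+V_l$.

\begin{mainthm}[sharp filling]\label{thm:C}
Let $\mu>0$, $\rho=(3\cdot10^{11})^{-1}$ and $\lambda_0=\rho\min\{1,\mu\rho/18\}^3$. For every $i\ge1$, each $x\in S_3(C_i)$ with $\wt(x)\le\lambda_0N_i^3$ satisfies $\wt(x)\le P(x)\le(1+\mu)\wt(x)$.
\end{mainthm}

These statements are due to Ding and Hsieh, apart from the constants; their value of $\rho^{-1}$ is about $1.7\cdot10^{14}$. They deduce expansion from sharp filling. We go in the other direction, starting from the following criterion.

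\begin{mainthm}[a criterion]\label{thm:D}
Let $X$ be a smooth projective geometrically irreducible curve of genus $g$ over $k=\F_q$. Let $E$ be a set of $N$ rational points, and let $G$ be a divisor of degree $M\ge0$ with support disjoint from $E$. Suppose that $3M+10g\le(1-\epsilon)N$ with $\epsilon>0$, and put $\gamma=\epsilon/34$. Then three copies of $C=C_L(E,G)$ are $\rho$-product-expanding with
\[
\rho=\min\bigl\{\gamma^3/24,\ \gamma^2/(12q)\bigr\}.
\]
\end{mainthm}

\paragraph{Scope.}
Ding and Hsieh also prove a general criterion that allows three different curves. We do not reprove it. In terms of $\theta=M/N$ and $\beta=g/N$, its symmetric case asks for $2\beta<\theta$, $3\theta+8\beta<1$ and $\theta+7\beta<\frac12$, while Theorem~\ref{thm:D} asks for $3\theta+10\beta<1$. Neither region contains the other.

\subsection{Technical overview}

By duality, the task is to extend parity checks from a small set of cells to the whole grid. Parity checks are sections of a line bundle $\LL$ on $X^3$, so this is an interpolation problem. The fractions quoted below are for $\theta=\frac15$ and ignore the genus.

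\emph{One inequality.} If $\LL$ fails to interpolate on a finite set, then some part $Z$ of that set carries a perfect pairing under which the sections of $A$ and of $\LL-A$ are orthogonal, for every line bundle $A$. Their ranks on $Z$ then add up to at most $|Z|$. On a surface, choose $A$ large in one direction, so that $\LL-A$ is large in the other. If $Z$ is sparse, both ranks are at least $\frac45|Z|$, which is absurd. In three directions, choose $A$ large in one direction, so that $\LL-A$ is large in the other two. Suppose that every function on $Z$ is a sum of two sections, each large in a single direction; we then say that $Z$ \emph{splits}. Averaging gives ranks at least $\frac25|Z|$ and $\frac45|Z|$, again a contradiction.

\emph{Why sets split.} Splitting is a form of division with remainder. The obstruction to it is a surface contained in the zero locus of every low-degree equation of $Z$. Over a fixed field the grid points of such a surface lie on grid lines inside it, and these lines can be treated separately.

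\emph{Three layers.} We enlarge the support of a light word to its hull, and enclose the lines of the hull in three cylinders. A parity check is then extended in three steps: to the finite scheme in which the lines meet the other cylinders, to the lines themselves, and to the remaining points. The middle step is two-dimensional. The other two are instances of the rank inequality.

\subsection{External inputs and attribution}

We use Riemann--Roch, Serre duality on a smooth curve, the Picard variety, semicontinuity and base change, and Serre's vanishing theorem~\cite{Har77,Sti09}. We also use the theorem of the cube in the following form~\cite[\S6]{Mum70}: over an algebraically closed field, every line bundle on a product of three complete varieties is a tensor product of pullbacks from the three pair products. No result of~\cite{DH26} or~\cite{GSe25} is assumed.

Several ideas are taken from~\cite{DH26}: the threefold, general auxiliary line bundles, the three cylinders and their crossing scheme, the degree bound for a fixed divisor, and the combination of the theorem of the cube with point counting. Lemmas~\ref{lem:general}, \ref{lem:fixed}(a) and~\ref{lem:rigid} are theirs in substance. The reformulation of product expansion as an extension problem is due to Kalachev and Panteleev~\cite{KP25}. The plan of passing to a polynomial hull and then interpolating appears in~\cite{GJ26,CHLT26}, and the bound on the size of a hull goes back to Nie and Wang~\cite{NW15}. Lemma~\ref{lem:orth} is a version of the AB bound of van Lint and Wilson~\cite{vLW86}, familiar from error-correcting pairs~\cite{Pel92}. Lemma~\ref{lem:hankel} is in the spirit of Raynaud's work on general twists of rank-two bundles~\cite{Ray82}. To our knowledge, the splitting condition and this use of the AB bound are new.

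\paragraph{Organisation.}
Section~\ref{sec:background} fixes the language, and Section~\ref{sec:rank} proves the rank inequalities. Section~\ref{sec:hull} constructs the hull. Sections~\ref{sec:crossings} and~\ref{sec:off} show that the two finite schemes split. Section~\ref{sec:proof} proves the main theorems.

\section{Curves, line bundles and parity checks}\label{sec:background}

From now on $X,E,G,C$ are as in Theorem~\ref{thm:D}. All geometry takes place over an algebraic closure $\bar k$. An object is \emph{general} if it lies outside a proper closed subset of its parameter space, which may depend on everything chosen earlier.

\subsection{General line bundles}

Line bundles are written additively, and $\omega$ is the canonical bundle of $X$. The \emph{size} of a line bundle $A$ on $X$ is $\deg A+1-g$. If $A$ is \emph{nonspecial}, that is, $H^1(A)=0$, then its size is $\dim H^0(A)$.

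Let $D,D'$ be effective divisors. If $A-D$ is nonspecial, the sections of $A$ take arbitrary values on $D$. If $A-D-D'$ is nonspecial, then
\begin{equation}\label{eq:sum}
H^0(A-D)+H^0(A-D')=H^0\bigl(A-\gcd(D,D')\bigr),
\end{equation}
by the exact sequence $0\to\OO(-\operatorname{lcm}(D,D'))\to\OO(-D)\oplus\OO(-D')\to\OO(-\gcd(D,D'))\to0$.

\begin{lemma}[General bundles]\label{lem:general}
Let $A$ be a general line bundle of size $b\ge0$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt,topsep=2pt]
\item $A-D$ is nonspecial for every effective divisor $D$ of degree at most $b/2$.
\item $A-F$ is nonspecial for each of finitely many line bundles $F$ of degree at most $b$ given in advance. In particular, the sections of $A$ take arbitrary values on any set of at most $b$ points of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A-D$ is special, then $A\cong\omega+D-D'$ with $D'$ effective of degree $g-1-b+\deg D$. Such bundles form closed families of dimension at most $g-1-b+2\deg D<g$, whereas the Picard variety has dimension $g$. This proves~(a). For~(b), apply~(a) with $D=0$ to the general bundle $A-F$.
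\end{proof}

\subsection{Box bundles and parity checks}

A \emph{box bundle} on $X^3$ is an external product $A=A_1\boxtimes A_2\boxtimes A_3$, so that $H^0(A)=\bigotimes_jH^0(A_j)$. Box bundles on $X^2$ are defined likewise. The \emph{size} of $A$ is the tuple of the sizes of its factors, and $A$ is \emph{nonspecial} if all factors are. We say that $A$ has \emph{degree at most $b$} if all $\deg A_j\le b$, and \emph{capacity $e$} if all $\deg A_j\ge2g-2+e$. A \emph{box divisor} is the zero divisor of a nonzero section of a box bundle. We write $[H]$ or $[f]$ for the bundle of a box divisor $H$ or a section $f$. The bundle $A$ \emph{interpolates} on a finite subscheme $Z$ if $H^0(A)\to H^0(A|_Z)$ is onto.

A \emph{line} in direction $3$ is a curve $\{P\}\times\{Q\}\times X$. It is a \emph{grid line} if $P,Q\in E$. Lines in the other directions, planes and grid planes are defined in the same way.

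For $E'\subseteq E$, the dual of the punctured code $C_L(E',G)$ consists of the residue vectors of $H^0(\omega+E'-G)$~\cite[Theorem~2.2.8]{Sti09}. Hence, for subsets $E'_j\subseteq E$, the sections of
\begin{equation}\label{eq:L}
\LL=(\omega+E'_1-G)\boxtimes(\omega+E'_2-G)\boxtimes(\omega+E'_3-G)
\end{equation}
have scalar values on $E'_1\times E'_2\times E'_3$, given by residues. These values are orthogonal to the restriction of every $x\in S_3(C)$.

\section{Interpolation from orthogonality}\label{sec:rank}

This section contains the rank inequality and its consequences in two and three directions. For a finite subscheme $Z$ of $X^2$ or $X^3$, let $r_Z(b)$ be the largest rank of $H^0(A)\to H^0(A|_Z)$ over the nonspecial box bundles $A$ of size $b$. By semicontinuity, a general $A$ attains this rank. The function $r_Z$ is nondecreasing in each $b_j$.

\begin{lemma}[Orthogonality]\label{lem:orth}
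If a box bundle $\LL$ of capacity $e$ does not interpolate on $Z$, then there is a nonempty subscheme $Z'\subseteq Z$ such that
\[
r_{Z'}(b)+r_{Z'}(b')\le\length Z'\qquad\text{whenever }b_j+b'_j\le e\text{ for all }j.
\]
\end{lemma}

\begin{proof}
Let $\xi\ne0$ be a functional on $H^0(\LL|_Z)$ that kills the global sections. The functions $h$ on $Z$ such that $\xi$ kills $h\,H^0(\LL|_Z)$ form a proper ideal. Let $Z'$ be the subscheme that it defines. For any $A$, the map $(u,v)\mapsto\xi(uv)$ is a perfect pairing of $H^0(A|_{Z'})$ with $H^0((\LL-A)|_{Z'})$, and the global sections of the two bundles are orthogonal under it. If $A$ is general of size $b$, then $\LL-A$ is general, and its $j$-th factor has size at least $e-b_j\ge b'_j$.
\end{proof}

\begin{lemma}[Two directions]\label{lem:two}
Let $F\subseteq E^2$ have at most $a$ points in each row and column. If $2(e-a)>N$, then every box bundle of capacity $e$ interpolates on $F$.
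\end{lemma}

\begin{proof}
Otherwise take $F'\subseteq F$ from Lemma~\ref{lem:orth}, and put $t=\min\{e-a,N\}$. The $t$ fullest rows contain at least $t|F'|/N$ points of $F'$. A general bundle of size $(t,a)$ takes arbitrary values at these points, because its restrictions to $t$ rows can be prescribed independently. Thus $r_{F'}(t,a)\ge t|F'|/N$, and likewise $r_{F'}(a,t)\ge t|F'|/N$. This contradicts $2t>N$.
\end{proof}

\subsection{Schemes that split}

Let $A$ be a box bundle on $X^3$, and let $D_i,D_j$ be finite subsets of $X$. We write $A(D_i)$ for the twist of $A$ by $D_i$ in direction $i$, and $A(D_i,D_j)$ for the twist in both directions. The points of these sets are always chosen different from the coordinates of the points of $Z$, so the twists do not change $A|_Z$.

\begin{definition}[Splitting]\label{def:split}
Let $0\le\kappa<N$. A finite subscheme $Z\subset X^3$ \emph{splits at level $\kappa$} if the following holds for each pair of directions $i\ne j$. There are a nonspecial box bundle $A$ of size $(\kappa,\kappa,\kappa)$, and sets $D_i,D_j$ of $N-\kappa$ points each, such that the images of $H^0(A(D_i))$ and $H^0(A(D_j))$ together span $H^0(A|_Z)$.
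\end{definition}

\begin{proposition}[Three directions]\label{prop:three}
If $Z$ splits at level $\kappa$ and $3e>2N+4\kappa$, then every box bundle of capacity $e$ interpolates on $Z$.
\end{proposition}

\begin{proof}
Subschemes of $Z$ also split. If the conclusion fails, we may therefore replace $Z$ by the scheme $Z'$ of Lemma~\ref{lem:orth}. Put $n=\length Z$, $m=N-\kappa$ and $t=\min\{e-2\kappa,m\}$, so that $3t>2m$. Let $r_i$ and $r_{ij}$ be the values of $r_Z$ at the sizes obtained from $(\kappa,\kappa,\kappa)$ by adding $t$ in direction $i$, respectively in both directions $i$ and $j$.

Fix $i\ne j$, and write $D_i=\{P_1,\dots,P_m\}$ and $D_j=\{Q_1,\dots,Q_m\}$. Since $A$ is nonspecial, $H^0(A(D_i))=\sum_hH^0(A(P_h))$, and similarly in direction $j$. So the images of the $m$ spaces $H^0(A(P_h))+H^0(A(Q_h))$ span $H^0(A|_Z)$. Choose a basis from their union. Some $t$ of the $m$ images contain at least $tn/m$ of the basis vectors.

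Let $I_i\subseteq D_i$ and $I_j\subseteq D_j$ be the corresponding sets of $t$ points. The images of $H^0(A(I_i))$ and $H^0(A(I_j))$ together span at least $tn/m$ dimensions, and both lie in the image of $H^0(A(I_i,I_j))$. Hence
\[
r_i+r_j\ge tn/m\qquad\text{and}\qquad r_{ij}\ge tn/m .
\]
After renaming the directions we have $r_1\ge tn/(2m)$. Then $r_1+r_{23}\ge3tn/(2m)>n$. The two sizes add up to $2\kappa+t\le e$ in every direction, so this contradicts Lemma~\ref{lem:orth}.
\end{proof}

\subsection{Division with remainder}

The next lemma reduces splitting to a question about single lines. Fix $Z$, $\kappa$ and a line bundle $A_3$ on $X$. For a line $\ell\cong X$ in direction $3$, put
\begin{equation}\label{eq:Lambda}
\Lambda_\ell=\sum_HH^0(A_3-H|_\ell)\ \subseteq\ H^0(A_3),
\end{equation}
where $H$ runs over the box divisors of degree at most $\kappa$ that contain $Z$ but not $\ell$.

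\begin{lemma}[Reduction along lines]\label{lem:reduce}
Fix finite sets $D_1,D_2$. Let $A_1,A_2$ be general of size $\kappa$, and put $A=A_1\boxtimes A_2\boxtimes A_3$. Suppose that $\sigma\in H^0(A(D_1,D_2))$ satisfies $\sigma|_\ell\in\Lambda_\ell$ for every line $\ell$ over $D_1\times D_2$. Then $\sigma$ agrees on $Z$ with an element of $H^0(A(D_1))+H^0(A(D_2))$.
\end{lemma}

\begin{proof}
Finitely many divisors $H$ suffice in~\eqref{eq:Lambda} for all these lines. So we may assume that $A_j-[H]_j$ is nonspecial for each of them and for $j=1,2$. Let $\ell$ lie over $(P,Q)$. Then $A_1+D_1-[H]_1$ has a section that vanishes at all points of $D_1$ except $P$, and there is a similar section for $D_2$ and $Q$. Multiply these two sections by the equation of $H$ and by a section of $A_3-[H]_3$. The product vanishes on $Z$ and on all the other lines over $D_1\times D_2$. On $\ell$ it can be any element of $H^0(A_3-H|_\ell)$.

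Subtracting such products from $\sigma$, we may assume that $\sigma$ vanishes on every line over $D_1\times D_2$. For $j=1,2$, the kernel of evaluation of $H^0(A_j+D_j)$ on $D_j$ is $H^0(A_j)$. The kernel of the tensor product of these two maps with the identity of $H^0(A_3)$ is therefore $H^0(A(D_1))+H^0(A(D_2))$.
\end{proof}

\section{The hull and its carrier}\label{sec:hull}

We now enclose a small set in a slightly larger one, whose lines are cut out by three cylinders. Until the end of Section~\ref{subsec:generation}, fix a set $T\subseteq E^3$ and an integer $s\ge1$. Put $a=g+s-1$ and $\delta=\lfloor|T|/s^2\rfloor$, and assume that
\begin{equation}\label{eq:standing}
N>3M+10a+7s,\qquad 2(\delta+1)\le s,\qquad 2(q+1)\delta<N .
\end{equation}

Let $B$ be a general box bundle of size $(s,s,s)$; its factors have degree $a$. Let $W\subseteq H^0(B)$ be the space of sections vanishing on $T$. The \emph{hull} $\Tb$ is the set of points of $E^3$ at which all of $W$ vanishes. A grid line or plane \emph{lies in} $\Tb$ if all its grid points do.

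Remove from the $j$-th copy of $E$ the coordinates of the planes in $\Tb$ perpendicular to direction $j$, and call the remainder $E'_j$. Put $E'=E'_1\times E'_2\times E'_3$. Let $\RR_j$ be the set of grid lines in direction $j$ that lie in $\Tb$ and meet $E'$, and put $\RR=\RR_1\cup\RR_2\cup\RR_3$. Note that two lines of $\RR$ can meet only at a point of $E'$.

\begin{lemma}[Hull and carrier]\label{lem:hull}
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt,topsep=2pt]
\item $|\Tb|\le(N/s)^3|T|$, and $|E'_j|>N-s$ for each $j$.
\item There are sections $f_1,f_2,f_3$ of box bundles of degree at most $a$ with the following properties. The section $f_j$ is pulled back from the two coordinates other than the $j$-th. It vanishes identically on no line in a direction other than $j$. It vanishes at a point of $E'$ exactly when that point is on a line of $\RR_j$.
\end{enumerate}
\end{lemma}

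\begin{proof}
(a) Evaluation of $H^0(B)$ on any $s\times s\times s$ sub-box of $E^3$ is an isomorphism. So the points of $\Tb$ in the sub-box impose independent conditions, all of which $W$ satisfies. There are therefore at most $|T|$ of them, and averaging over the sub-boxes gives the first bound. As $|T|<s^3$, the hull contains no whole sub-box, which gives the second.

(b) Choose $w\in W$ that is nonzero at every grid point outside $\Tb$. Since $N>a$, it vanishes identically on a grid line exactly when that line lies in $\Tb$. For a general $z\in X$, the section $w(\cdot,\cdot,z)$ on $X^2$ therefore vanishes at $(P,Q)\in E^2$ exactly when the line over $(P,Q)$ lies in $\Tb$. In particular it vanishes identically on no row or column that meets $E'_1\times E'_2$. Divide it by all components of its divisor of the form $\{P\}\times X$ or $X\times\{Q\}$. The quotient is the required $f_3$. The other two sections are obtained in the same way.
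\end{proof}

\section{Splitting at the crossings}\label{sec:crossings}

For $\ell\in\RR_3$, let $Z_\ell$ be the zero divisor of $f_1f_2$ on $\ell$, and define $Z_\ell$ symmetrically in the other directions. It has degree at most $2a$, and it contains every point at which $\ell$ meets another line of $\RR$. The \emph{crossing scheme} $Z$ is the scheme-theoretic union of all the $Z_\ell$. Each product $f_if_j$ with $i\ne j$ vanishes on every $Z_\ell$, and hence on $Z$.

\begin{proposition}[The crossing scheme splits]\label{prop:cross}
$Z$ splits at level $2a$.
\end{proposition}

\begin{proof}
By symmetry it is enough to treat the directions $1,2$. Put $\kappa=2a$. Choose, in this order, a general $A_3$ of size $\kappa$, general sets $D_1,D_2$ of $N-\kappa$ points, and general $A_1,A_2$ of size $\kappa$.

On a general line $\ell$ in direction $3$, the section $f_3$ is a nonzero constant. Moreover $f_1$ and $f_2$ have no common zero on $\ell$. Indeed, $f_2(P,\cdot)$ has finitely many zeros, and each is a zero of $f_1(Q,\cdot)$ for only finitely many $Q$. Using the divisors of $f_1f_3$ and $f_2f_3$ in~\eqref{eq:Lambda}, we get $\Lambda_\ell=H^0(A_3)$ from~\eqref{eq:sum}. By Lemma~\ref{lem:reduce}, it remains to show that $A'=A(D_1,D_2)$ interpolates on $Z$.

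Let $\zeta\in H^0(A'|_Z)$. For each $\ell\in\RR$, choose a section $\tau_\ell$ of $A'|_\ell$ equal to $\zeta$ on $Z_\ell$, using Lemma~\ref{lem:general}(b). These sections agree wherever two lines meet. Any other grid line $\ell$ in direction $3$ meets the lines of $\RR$ only at zeros of $f_1f_2$, so in at most $2a$ points. On such a line, choose $\tau_\ell$ with the values already assigned at those points.

For $j=1,2$, the bundle $A_j+D_j$ is general of size $N$, so evaluation of its sections on $E$ is an isomorphism. Hence some $\sigma\in H^0(A')$ equals $\tau_\ell$ on each of the $N^2$ grid lines in direction $3$. On a line $\ell\in\RR_1\cup\RR_2$, the sections $\sigma$ and $\tau_\ell$ agree at all $N$ grid points, and so they are equal. Thus $\sigma=\zeta$ on every $Z_\ell$, and therefore on $Z$.
\end{proof}

\section{Splitting off the carrier}\label{sec:off}

Let $U$ be the set of points of $T\cap E'$ that are on no line of $\RR$. A grid line through a point of $U$ does not lie in $\Tb$. Some section in $W$ is therefore nonzero on that line, and so the line contains at most $a$ points of $U$.

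Let $\Delta$ be the greatest common divisor of all box divisors of degree at most $a$ that contain $U$. This family includes the divisors of the nonzero sections in $W$. It is stable under the Galois group of $\bar k/k$, so $\Delta$ is Galois-invariant. We show that $\Delta$ is the only obstruction to splitting, and then that it misses $U$.

\subsection{The fixed divisor on a general line}

We first need an analogue on $X$ of the classical description of the kernel of a Hankel matrix.

\begin{lemma}[Hankel kernels]\label{lem:hankel}
Let $A$ be a line bundle on $X$ with $\deg A\ge2g-2+2s$, and let $\xi$ be a functional on $H^0(A)$. For a line bundle $F$, put
\[
K(F)=\{u\in H^0(F):\ \xi\text{ kills }u\,H^0(A-F)\}.
\]
Suppose that $K(F)\ne0$ for general $F$ of size $s$. Then for general such $F$ there is an effective divisor $D$ such that $K(F)\subseteq H^0(F-D)$ and $\xi$ kills $H^0(A-D)$.
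\end{lemma}

\begin{proof}
By Serre duality, $\xi$ is the class of an extension $0\to\omega-A\to\EE\to\OO_X\to0$. After twisting by $F$, the connecting map $H^0(F)\to H^0(A-F)^*$ has kernel $K(F)$. For general $F$ of size $b\le2s$, the bundle $A-F$ is nonspecial, and so $H^0(\EE\otimes F)\cong K(F)$. Let $\nu(b)$ be the dimension of this space. Then $\nu(s)>0$ and $\nu(2s)\le2s$.

Suppose that the sections of $\EE\otimes F$ span the general fibre when $F$ is general of size $s$. Then they do so for all larger sizes too. If $F$ and a point $P$ are general, then so is $F-P$, and vanishing at $P$ imposes two conditions. Hence $\nu(b)=\nu(b-1)+2$ for $s<b\le2s$. This gives $\nu(2s)>2s$, which is false.

So for general $F$ of size $s$, all sections of $\EE\otimes F$ lie in $\EE'\otimes F$ for some line subbundle $\EE'\subset\EE$. The map $\EE'\to\OO_X$ is nonzero because $K(F)\ne0$. It therefore identifies $\EE'$ with $\OO_X(-D)$ for an effective divisor $D$, and $K(F)\subseteq H^0(F-D)$. The extension splits over $\OO_X(-D)$, which says that $\xi$ kills $H^0(A-D)$.
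\end{proof}

\begin{lemma}[The fixed divisor]\label{lem:fixed}
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt,topsep=2pt]
\item On every line not contained in it, $\Delta$ cuts a divisor of degree at most $\delta$.
\item Let $A_3$ be general of size $\kappa=a+s$, and form the spaces~\eqref{eq:Lambda} for the set $U$. Then $\Lambda_\ell\supseteq H^0(A_3-\Delta|_\ell)$ for a general line $\ell$ in direction $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a nonspecial $F$ of size $s$, let $W_F$ be the space of sections of $B_1\boxtimes B_2\boxtimes F$ that vanish on $U$. Its codimension is less than $(\delta+1)s^2$. Restriction to the $s^2$ lines over an $s\times s$ sub-box of $E^2$ is an isomorphism of $H^0(B_1\boxtimes B_2\boxtimes F)$ onto a direct sum of $s^2$ copies of $H^0(F)$. So one of these lines $\ell$ satisfies
\begin{equation}\label{eq:WF}
\dim W_F|_\ell\ge s-\delta .
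\end{equation}
By semicontinuity, a general line does too. The pairs $(\ell,F)$ satisfying~\eqref{eq:WF} thus form a dense set, which is constructible because it is defined by rank conditions. Hence, for a fixed general $\ell$, the inequality holds for general $F$.

Since $2(\delta+1)\le s$, Lemma~\ref{lem:general}(a) shows that for general $F$ of size $s$ and every effective divisor $D$,
\begin{equation}\label{eq:small}
\dim H^0(F-D)\ge s-\delta\quad\Longrightarrow\quad\deg D\le\delta .
\end{equation}

(a) We have $W_F|_\ell\subseteq H^0(F-\Delta|_\ell)$, so $\deg\Delta|_\ell\le\delta$ for general $\ell$. The degree is the same on all lines in direction $3$ that are not contained in $\Delta$. The other directions are symmetric.

(b) Choose box divisors $H_1,\dots,H_n$ of degree at most $a$ that contain $U$ and have greatest common divisor $\Delta$. The divisors $H_i-\Delta$ meet in dimension at most one. A general line $\ell$ misses their intersection, and so $\gcd_i(H_i|_\ell)=\Delta|_\ell$.

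Let $\xi$ be a functional on $H^0(A_3)$ that kills $\Lambda_\ell$. By the definition of $\Lambda_\ell$, we have $W_F|_\ell\subseteq K(F)$. Also $\deg A_3=2g-2+2s$. By Lemma~\ref{lem:hankel}, together with~\eqref{eq:WF} and~\eqref{eq:small}, $\xi$ kills $H^0(A_3-D)$ for some effective $D$ of degree at most $\delta$.

The functional $\xi$ also kills each $H^0(A_3-H_i|_\ell)$. The bundle $A_3-[H_i]_3$ is general of size at least $s$, so Lemma~\ref{lem:general}(a) shows that $A_3-H_i|_\ell-D$ is nonspecial. By~\eqref{eq:sum}, we may replace $D$ with $\gcd(D,H_i|_\ell)$. Doing this for each $i$ in turn gives $D\le\Delta|_\ell$. Thus $\xi$ kills $H^0(A_3-\Delta|_\ell)$, as required.
\end{proof}

\subsection{Rigidity over a fixed field}

The following lemma is the only place where the size of $k$ matters.

\begin{lemma}[Rigidity]\label{lem:rigid}
Every grid point of $\Delta$ is on a grid line contained in $\Delta$. Consequently $U\cap\Delta=\varnothing$.
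\end{lemma}

\begin{proof}
Suppose that $(P,Q,R)\in\Delta$ is a grid point and that none of the three lines through it is contained in $\Delta$. By Lemma~\ref{lem:fixed}(a) and $N>2\delta$, we can choose $P'\in E$ with $(P',Q,R)\notin\Delta$. We can then choose $Q'\in E$ with $(P,Q',R)\notin\Delta$ and $(P',Q',R)\notin\Delta$.

None of the four lines over $\{P,P'\}\times\{Q,Q'\}$ is contained in $\Delta$. Let $\Delta_{PQ}$ be the divisor cut on the line over $(P,Q)$, and similarly for the others. These four divisors are defined over $k$. By the theorem of the cube, the class of $\Delta_{PQ}$ is the sum of a class depending only on $P$ and a class depending only on $Q$. Hence
\[
\Delta_{PQ}+\Delta_{P'Q'}\ \sim\ \Delta_{P'Q}+\Delta_{PQ'} .
\]
The point $R$ occurs on the left and not on the right. The difference of the two sides is therefore the divisor of a nonconstant function of degree at most $2\delta$, which can be taken over $k$. This function maps $E$ into $\mathbb P^1(k)$, so $N\le2\delta(q+1)$, contrary to~\eqref{eq:standing}.

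Finally, all of $W$ vanishes on $\Delta$, so a grid line contained in $\Delta$ lies in $\Tb$. No such line meets $U$.
\end{proof}

\begin{proposition}[The remaining points split]\label{prop:U}
$U$ splits at level $a+s$.
\end{proposition}

\begin{proof}
Again we treat the directions $1,2$. Let $A_3$ be general of size $\kappa=a+s$. Let $\cF$ be the pullback of $A_3$ to $X^3$, twisted by $-\Delta$, and let $p:X^3\to X^2$ forget the third coordinate.

If a line $\ell$ in direction $3$ meets $U$, then $\Delta|_\ell+(U\cap\ell)$ has degree at most $\delta+a\le\kappa$. So $\cF|_\ell$ is nonspecial, and its sections take arbitrary values on $U\cap\ell$. By base change~\cite[III.12.11]{Har77}, the map $p_*\cF\to p_*(\cF|_U)$ is onto. By Serre's theorem~\cite[III.5.2]{Har77}, it is onto on global sections after twisting by a suitable box bundle on $X^2$. The same then holds for every box bundle of large enough degrees, because the difference of the two bundles has a section with no zero on $E^2$.

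Choose general sets $D_1,D_2$ of sufficiently many points, and then general $A_1,A_2$ of size $\kappa$. Since $U\cap\Delta=\varnothing$, we have just shown that the sections of $A(D_1,D_2)$ divisible by $\Delta$ take arbitrary values on $U$. By Lemma~\ref{lem:fixed}(b), they satisfy the hypothesis of Lemma~\ref{lem:reduce}. So $H^0(A(D_1))+H^0(A(D_2))$ maps onto $H^0(A|_U)$.

It remains to shrink each $D_j$ to a subset $D'_j$ of $N-\kappa$ points. The bundle $A_j+D'_j$ is general of size $N$, so its sections already take arbitrary values on $E$. As $U\subseteq E^3$, the two images in $H^0(A|_U)$ do not change.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Generation inside the hull}\label{subsec:generation}

\begin{theorem}[Generation]\label{thm:generation}
Under~\eqref{eq:standing}, every $x\in S_3(C)$ supported on $T$ is a sum of coded lines that lie in $\Tb$.
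\end{theorem}

\begin{proof}
Let $\LL$ be the bundle~\eqref{eq:L} for the sets $E'_j$. It has capacity $e=N-M-s$, and~\eqref{eq:standing} gives
\begin{equation}\label{eq:three}
3e>2N+8a,\qquad 2(e-2a)>N,\qquad 3(e-2a)>2N+4(a+s).
\end{equation}
Let $\tau$ be an array on $E'$ whose restriction to each line $\ell\in\RR$ is a parity check of the punctured code. That restriction is the vector of values of a section $\tau_\ell$ of $\LL|_\ell$. We construct $\sigma\in H^0(\LL)$ that agrees with $\tau$ on these lines and on $U$.

\emph{Step 1: the crossings.} Near any point, the lines of $\RR$ through it are coordinate axes. Functions $h_\ell$ on these axes with a common value $c$ at the origin are the restrictions of the single function $c+\sum_\ell(h_\ell-c)$. So the $\tau_\ell$ define a section of $\LL$ on the crossing scheme $Z$. By Propositions~\ref{prop:cross} and~\ref{prop:three} and the first inequality of~\eqref{eq:three}, there is $\sigma\in H^0(\LL)$ equal to $\tau_\ell$ on every $Z_\ell$.

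\emph{Step 2: the lines.} For $\ell\in\RR_3$, we can now write $\tau_\ell-\sigma|_\ell=f_1f_2v_\ell$, where $v_\ell$ is a section of $\LL-[f_1f_2]$ on $\ell$. The first two factors of this bundle have capacity $e-a$. The lines of $\RR_3$ lie over zeros of $f_3$, so over a subset of $E^2$ with at most $a$ points in each row and column. By Lemma~\ref{lem:two} and the second inequality, some $v\in H^0(\LL-[f_1f_2])$ restricts to $v_\ell$ on every $\ell\in\RR_3$. Adding $f_1f_2v$ to $\sigma$ corrects it on $\RR_3$ and does not change it on $\RR_1$ or $\RR_2$. Correct the other two directions in the same way.

\emph{Step 3: the remaining points.} The product $f=f_1f_2f_3$ vanishes on all lines of $\RR$ and at no point of $U$. The bundle $\LL-[f]$ has capacity $e-2a$. By Propositions~\ref{prop:U} and~\ref{prop:three} and the third inequality, it interpolates on $U$. Adding a multiple of $f$ therefore corrects $\sigma$ on $U$.

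Now $\sigma$ agrees with $\tau$ on the support of $x|_{E'}$, so $\langle x|_{E'},\tau\rangle=\langle x|_{E'},\sigma\rangle=0$. The arrays $\tau$ under consideration form the orthogonal complement of the punctured coded lines on $\RR$. Hence $x|_{E'}$ is in the span of those coded lines over $\bar k$, and so also over $k$. Lift them to coded lines of $C$ and subtract. What remains is a word $y\in S_3(C)$ that vanishes on $E'$.

\emph{Step 4: the planes.} Since $|E'_j|>M$, a codeword is determined by its restriction to $E'_j$. So there is a linear projection $\pi_j:k^E\to C$ that reads only the coordinates in $E'_j$. Let it act on arrays in direction $j$. These three operators commute, and $1-\pi_j$ kills $V_j$. Thus $(1-\pi_1)(1-\pi_2)(1-\pi_3)y=0$, that is,
\[
y=\pi_1y+\pi_2(1-\pi_1)y+\pi_3(1-\pi_1)(1-\pi_2)y .
\]
If an array vanishes on $E'$, then its image under $\pi_j$ vanishes on every line in direction $j$ that meets $E'$, and in particular on $E'$. So the $j$-th term above is a sum of coded lines that miss $E'$. Each such line is in one of the removed planes, and so lies in $\Tb$.
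\end{proof}

\subsection{Uniform expansion}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $x\in S_3(C)$ be nonzero, with support $T$. If $|T|>3\rho N^3$, the trivial bound $L(x)\le3N^2$ is enough. So assume that $|T|\le3\rho N^3$. Since $3\rho\le\gamma^3/8$, this forces $\gamma N\ge2$. Put $s=\lfloor2\gamma N\rfloor$, so that $s\ge\max\{4,\gamma N\}$ and $17s\le\epsilon N$. Then
\[
3M+10a+7s=3M+10g+17s-10<N,\qquad \delta\le\frac s8,\qquad\delta\le\frac{3\rho N}{\gamma^2}\le\frac N{4q},
\]
and~\eqref{eq:standing} follows. Lines in one direction are disjoint, so at most $3|\Tb|/N$ grid lines lie in $\Tb$. Theorem~\ref{thm:generation} and Lemma~\ref{lem:hull}(a) give
\[
NL(x)\le3|\Tb|\le3\gamma^{-3}\wt(x)\le\rho^{-1}\wt(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:B}]
On the tower, with $M=\lfloor N_i/5\rfloor$, we have $3M+10g_i<(\frac35+\frac{10}{26})N_i=\frac{64}{65}N_i$. Theorem~\ref{thm:D} applies with $\epsilon=\frac1{65}$ and $q=729$. It gives $\rho^{-1}=24\cdot2210^3<3\cdot10^{11}$.

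Since $2g_i-2<M<N_i$, the standard bounds~\cite[Section~2.2]{Sti09} give $\dim C_i=M+1-g_i$ and $d(C_i^\perp)\ge M-2g_i+2>\frac8{65}N_i$. The corollary follows.
\end{proof}

\subsection{Sharp filling}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The lower bound is the triangle inequality. For the upper bound, put $N=N_i$, $L=L(x)$ and $\eta=\min\{1,\mu\rho/18\}$. Write $x$ as a sum of $L$ coded lines; by minimality they are on distinct grid lines. Theorem~\ref{thm:A} gives $L\le\wt(x)/(\rho N)\le\eta^3N^2$.

Call a grid plane \emph{crowded} if it contains more than $\eta N$ of these lines. Each line is in two grid planes, so the number $h$ of crowded planes satisfies $h\le2L/(\eta N)\le2\eta^2N$. Assign each line that is in a crowded plane to one such plane, and call the other lines \emph{free}. This writes $x$ as a sum of pieces, one for each crowded plane and one for each free line. Every piece belongs to some $V_j+V_l$, so grouping the pieces gives a decomposition $x=y_{12}+y_{13}+y_{23}$.

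We count the cells shared by two of these planes or free lines. Two crowded planes share at most $N$ cells. A free line meets each crowded plane at most once. It also meets at most $2\eta N$ other lines, since each of them is in one of its two planes. The number of shared cells is therefore at most
\[
\tfrac12Nh^2+Lh+2\eta NL\le6\eta NL .
\]
At any other cell the decomposition has the same weight as $x$, and at a shared cell it has weight at most $3$. Hence $P(x)\le\wt(x)+18\eta NL\le(1+\mu)\wt(x)$.
\end{proof}

\begin{remark}[The origin of the coefficient $10$]
The binding condition is the third inequality of~\eqref{eq:three}. Multiplication by $f_1f_2f_3$ lowers the capacity by about $2g$, and $U$ splits at a level of about $g$. Proposition~\ref{prop:three} then asks for $3(N-M-2g)>2N+4g$. Using~\eqref{eq:sum} alone, without Lemma~\ref{lem:hankel}, would give a level of about $2g$ and the condition $3M+14g<N$, which the tower does not satisfy.
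\end{remark}

\end{document}
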